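\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{algagain}{Theorem \ref{thm:scattered}}
\newtheorem*{hardagain}{Theorem \ref{thm:hard}}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\col}{3-\textsc{Coloring}\xspace}
\newcommand{\lcol}{\textsc{List} 3-\textsc{Coloring}\xspace}
\newcommand{\sat}{3-\textsc{Sat}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}

\title{List 3-coloring in graphs of diameter three: a tight exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

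\begin{document}
\maketitle

\begin{abstract}
An instance of \lcol consists of a graph and a list $L(v)\subseteq\{1,2,3\}$ for each vertex $v$, and one seeks a proper coloring that picks every color from the corresponding list.

Mertzios and Spirakis [Algorithmica 74 (2016)] proved that already \col is \NP-hard in $n$-vertex graphs of diameter 3, by a reduction from \sat with quadratic blow-up. Their reduction leaves room for an algorithm with running time about $2^{\sqrt n}$.
D\k{e}bski, Piecyk, and Rz\k{a}\.zewski [SIAM J. Discr. Math. 36 (2022)] achieved time $2^{\Oh((n\log n)^{2/3})}$, and Groenland, Koerts, and Spirkl [arXiv 2026] lowered the exponent $2/3$ to any constant above $7/11$.

We show that the right exponent is $1/2$: in graphs of diameter at most 3, \lcol is solvable deterministically in time $2^{\Oh(\sqrt{n\log n})}$.

More generally, if at most $k$ vertices can be chosen at pairwise distance at least 4, then time $2^{\Oh(\sqrt{kn\log n})}$ suffices. A reduction from \sat matches this bound for every $k$, up to the factor $\sqrt{\log n}$ in the exponent.
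\end{abstract}

\tableofcontents

\section{Introduction}

The input of \lcol is a graph $G$ together with a list $L(v)\subseteq\{1,2,3\}$ for every vertex $v$. The question is whether $G$ has a proper coloring in which each vertex $v$ receives a color from $L(v)$. If all lists are equal to $\{1,2,3\}$, this is the usual \col problem.

A classical way to restrict the problem is to bound the diameter of $G$. Diameter 4 is no restriction at all. Indeed, given any graph, add one new vertex and join it to every old vertex by a private path of length 2. This preserves 3-colorability, only doubles the number of vertices, and yields diameter at most 4. Thus the interesting diameters are 2 and 3. For diameter 2, Mertzios and Spirakis~\cite{MS} gave a subexponential-time algorithm, which was accelerated by D\k{e}bski, Piecyk, and Rz\k{a}\.zewski~\cite{DPR}; see Murakami~\cite{Murakami} for recent work on this case.

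This paper is about diameter 3. Here \col is \NP-hard: Mertzios and Spirakis~\cite{MS} transform a \sat formula of size $N$ into an equivalent graph of diameter 3 with $\Oh(N^2)$ vertices. Consequently, an algorithm with running time $2^{\Oh(n^{1/2-\epsilon})}$ would solve \sat in time $2^{\Oh(N^{1-2\epsilon})}$. On the positive side, D\k{e}bski, Piecyk, and Rz\k{a}\.zewski~\cite{DPR} solved \lcol in time $2^{\Oh((n\log n)^{2/3})}$. The exponent $2/3$ has a simple source. Vertices of degree above $n^{1/3}$ are removed by branching, and once they are gone, a ball of radius 2 is a dominating set of size about $n^{2/3}$. Recently, Groenland, Koerts, and Spirkl~\cite{GKS} broke this barrier and solved \col in time $2^{\Oh(n^{2/3-\epsilon})}$ for every $\epsilon<1/33$. This left the right exponent somewhere between $1/2$ and $7/11$; see Table~\ref{tab:summary}.

\subparagraph{Closing the gap.}
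Our main result says that the exponent given by the hardness reduction is the correct one.

\begin{theorem}\label{thm:diameter}
\lcol in $n$-vertex graphs of diameter at most $3$ can be solved in time $2^{\Oh(\sqrt{n\log n})}$.
\end{theorem}

The algorithm is deterministic and uses polynomial space. We do not know whether the factor $\sqrt{\log n}$ can be removed.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Problem & Running time & Reference\\
\hline
\lcol & $2^{\Oh((n\log n)^{2/3})}$ & \cite{DPR}\\
\col & $2^{\Oh(n^{7/11+\epsilon})}$ for every $\epsilon>0$ & \cite{GKS}\\
\textbf{List 3-Coloring} & $\mathbf{2^{\Oh(\sqrt{n\log n})}}$ & \textbf{Theorem~\ref{thm:diameter}}\\
\hline
\col & $2^{o(\sqrt n)}$ would give $2^{o(N)}$ for \sat & \cite{MS}\\
\hline
\end{tabular}
\caption{Bounds for $n$-vertex graphs of diameter 3. The row in bold is new.}
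\label{tab:summary}
\end{table}

\subparagraph{Beyond diameter three.}
Call a set of vertices \emph{scattered} if its elements are at pairwise distance at least 4. A graph has diameter at most 3 exactly when it has no scattered set of size 2. Hence Theorem~\ref{thm:diameter} is the case $k=1$ of the following statement.

\begin{theorem}\label{thm:scattered}
\lcol in an $n$-vertex graph $G$ can be solved in time $2^{\Oh(\sqrt{kn\log n})}$ and polynomial space, where $k$ is the largest size of a scattered set in $G$.
\end{theorem}

Here $k$ need not be constant and is not given to the algorithm. In particular, the problem is solvable in time $2^{o(n)}$ whenever $k=o(n/\log n)$. By the construction for diameter 4 above, distance 4 in the definition cannot be replaced by distance 5 without a corresponding speed-up for all graphs.

The dependence on $k$ is also essentially optimal. This follows by splitting the construction of Mertzios and Spirakis into $k$ blocks.

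\begin{theorem}\label{thm:hard}
Given a \sat formula with $N$ clauses and an integer $k\in[N]$, in polynomial time we can construct a graph with $\Oh(N^2/k)$ vertices and no scattered set of size $k+1$ that is $3$-colorable if and only if the formula is satisfiable.
\end{theorem}

For these graphs we have $\sqrt{kn}=\Oh(N)$. So any polynomial saving in the exponent of Theorem~\ref{thm:scattered} gives such a saving for \sat.

\subparagraph{Touching edges and touching stars.}
Our branching resembles the treatment of \emph{crossing pairs} by Bieli\'nski, D\k{e}bski, Piecyk, Rz\k{a}\.zewski, and \.Zuchowski~\cite[Section~4.1]{BDPRZ}. In their ordered graphs, a forbidden pattern forces the edges of two families to touch each other. A counting argument then produces a vertex that touches a large part of one family. They branch on a single color of this vertex. One branch gains little and the other gains a lot, so the search tree is small. This form of branching goes back to~\cite{BR,PPR}.

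Two vertices $x,y$ are at distance at most 3 precisely when the stars $N[x]$ and $N[y]$ touch, that is, intersect or are joined by an edge. So diameter 3 is a touching condition as well, with stars in place of edges. Two difficulties arise. First, stars are large. As in~\cite{MS,DPR}, we bound their size by some $d$ using a preliminary branching. Second, if two stars touch along a path $x,a,b,y$, then coloring $a$ need not affect $y$. Color constraints do pass through $b$ if its list has size 2, which was exploited in~\cite{DPR}, but not if its list has size 3.

The new part of the proof deals with the second difficulty. A connected set of vertices that all miss color 1 is completely colored by a single guess. We grow such sets by coloring carefully chosen vertices. A doubling argument shows that after $\Oh(kd\log n)$ guesses, for most paths $x,a,b,y$ as above, the largest such set next to $a$ is also next to $b$. Now give $a$ color 1 and make one guess for this set. Then $b$ sees two different colors, so its own color is forced, and $y$ loses a color. (Forcing the common neighbors of two differently colored vertices is an old device, used for instance by Blum~\cite{Blum}.) With this, a counting argument goes through, and the number of vertices with lists of size 3 is halved in time $n^{\Oh(kd)}$.

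\section{Preliminaries}

\paragraph{Graph theory.}
We write $[t]=\{1,\ldots,t\}$, and logarithms are binary. The open and closed neighborhoods of $v$ in a graph $H$ are $N_H(v)$ and $N_H[v]$. We identify a component of a graph with its vertex set. We need the following form of Tur\'an's theorem~\cite{Turan}.

\begin{theorem}\label{thm:turan}
If a graph with vertex set $Y$ has no independent set of size $k+1$, then at least $|Y|^2/k$ ordered pairs $(x,y)\in Y^2$ consist of equal or adjacent vertices.
\end{theorem}

\paragraph{List coloring.}
Our algorithm never changes the input graph $G$, which has $n\geq 2$ vertices. It only shrinks the lists. A \emph{subinstance} of $(G,L)$ is an instance $(G,L')$ with $L'(v)\subseteq L(v)$ for all $v$. A family of subinstances is \emph{equivalent} to $(G,L)$ if it contains a yes-instance exactly when $(G,L)$ is a yes-instance. The family may be empty.

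A vertex $v$ is \emph{full} if $L(v)=[3]$, and $X(L)$ denotes the set of full vertices. Our goal is to make this set empty, because then a theorem of Edwards~\cite{Edwards} applies.

\begin{theorem}\label{thm:edwards}
Instances of \lcol without full vertices can be solved in polynomial time.
\end{theorem}

\paragraph{Reduction rules and branching scheme.}
After every change of the lists, we apply the following two rules for as long as they have any effect.
\begin{enumerate}[(R1)]
\item If some list is empty, reject the instance.
\item If $L(v)=\{c\}$, delete $c$ from the list of each neighbor of $v$. The vertex $v$ stays in the graph.
\end{enumerate}
This takes polynomial time and preserves the set of solutions. An instance that survives is called \emph{reduced}. In a reduced instance, each neighbor of a full vertex has a list of size at least 2. To \emph{color $v$ with $c$} means to replace $L(v)$ by $L(v)\cap\{c\}$ and apply the rules.

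Our search trees have two kinds of inner nodes. A \emph{plain} node has at most three children. A \emph{skewed} node has at most one \emph{failure} child and at most three \emph{success} children. Failure steps will be frequent, but they contribute little to the size of the tree.

\begin{lemma}\label{lem:tree}
Consider a search tree of depth at most $m$. Suppose that each root-to-leaf path contains at most $p$ plain nodes and at most $s$ success children. Then the tree has at most $(m+1)^s\cdot 3^{p+s}$ leaves.
\end{lemma}
\begin{proof}
We may assume that $p$ and $s$ are integers. For a root-to-leaf path, record the set of depths at which it enters a success child. There are at most $(m+1)^s$ such sets. Whenever the path leaves a plain node or enters a success child, record also which of the at most three options it takes. Pad this sequence to length $p+s$. The two records allow us to follow the path from the root, so they determine the leaf.
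\end{proof}

\section{Excluding large scattered sets}

\subsection{Algorithm}
We prove Theorem~\ref{thm:scattered} in three steps. First we bound the degrees among full vertices. Then we introduce a potential that measures the growth of connected sets. Finally, we use it to halve the number of full vertices.

\paragraph{Bounding the stars.}
The first step is standard.

\begin{lemma}\label{lem:degree}
Let $(G,L)$ be a reduced instance with $m$ full vertices, and let $d\geq 1$ be real. In time $3^{m/d}\cdot n^{\Oh(1)}$ we can enumerate an equivalent family of at most $3^{m/d}$ reduced subinstances, in each of which every full vertex has at most $d$ full neighbors.
\end{lemma}
\begin{proof}
While some full vertex $v$ has more than $d$ full neighbors, branch on the color of $v$ and discard the rejected branches. In each remaining branch, these neighbors are no longer full. So the search tree is ternary and has depth at most $m/d$.
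\end{proof}

\paragraph{Growing components.}
This step does not involve colors. Let $H$ be a graph with $m\geq 1$ vertices and maximum degree at most $d$. For $W\subseteq V(H)$ and $a\in V(H)$, let $C(W,a)$ be a largest component of $H[W]$ among those that intersect $N_H[a]$. Ties are broken by any fixed rule, and $C(W,a)=\emptyset$ if there is no such component. Observe that
\begin{equation}\label{eq:own}
\text{if $a\in W$, then $C(W,a)$ is the component of $H[W]$ containing $a$.}
\end{equation}
For a set $S$, let $\|S\|$ be the least integer $t\geq 0$ with $|S|<2^t$. Define
\begin{align*}
\lambda(W,a)&=\|C(W,a)\|,\\
\Phi_x(W)&=\sum_{a\in N_H(x)}\Bigl(\lambda(W,a)+\lambda(W\cup N_H(x),a)\Bigr)\qquad\text{for } x\in V(H),\\
\Phi(W)&=\sum_{x\in V(H)}\Phi_x(W).
\end{align*}
These functions are integer-valued and do not decrease when $W$ grows. As $\lambda(W,a)\leq 1+\log m$, we have
\begin{equation}\label{eq:range}
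0\leq \Phi(W)\leq 2dm(1+\log m).
\end{equation}
We say that $y$ \emph{disturbs} $x$ with respect to $W$ if $\Phi_x(W\cup N_H(y))>\Phi_x(W)$. Thus, if $y$ disturbs $t$ vertices, then
\begin{equation}\label{eq:gain}
\Phi(W\cup N_H(y))\geq \Phi(W)+t.
\end{equation}

The next lemma is the reason for this definition.

\begin{lemma}\label{lem:common}
Let $x,a,b,y$ be a path in $H$ and let $W\subseteq V(H)$. If neither of $x,y$ disturbs the other with respect to $W$, then $C(W,a)=C(W,b)\neq\emptyset$.
\end{lemma}
\begin{proof}
Put $W_x=W\cup N_H(x)$ and $W_{xy}=W_x\cup N_H(y)$. The adjacent vertices $a$ and $b$ both belong to $W_{xy}$. Let $D$ be the component of $H[W_{xy}]$ that contains them. We claim that
\[
\|D\|=\lambda(W_{xy},a)=\lambda(W_x,a)\leq\lambda(W_x,b)=\lambda(W,b).
\]
Let us justify these four relations in order.
\begin{itemize}
\item The first one follows from~\eqref{eq:own}.
\item As $y$ does not disturb $x$, no term of $\Phi_x$ changes when $N_H(y)$ is added to $W$. The term $\lambda(W\cup N_H(x),a)$ gives the second relation.
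\item Since $a\in W_x$, the component $C(W_x,a)$ contains $a$ by~\eqref{eq:own}. Hence it intersects $N_H[b]$ and is a candidate for $C(W_x,b)$. This gives the third relation.
\item As $x$ does not disturb $y$, no term of $\Phi_y$ changes when $N_H(x)$ is added to $W$. The term $\lambda(W,b)$ gives the last relation.
\end{itemize}

Since $\|D\|\geq 1$, we obtain $|C(W,b)|\geq 2^{\|D\|-1}>|D|/2$. Moreover, $C(W,b)$ is a connected subset of $W_{xy}$ that intersects $N_H[b]$, so it is contained in $D$. By symmetry, $C(W,a)$ is also a subset of $D$ with more than $|D|/2$ vertices. These two components of $H[W]$ therefore intersect, and so they are equal.
\end{proof}

\paragraph{Destroying touching stars.}
The following lemma is our counterpart of the lemma on crossing pairs in~\cite{BDPRZ}.

\begin{lemma}\label{lem:stars}
Let $k\geq 1$ be an integer and let $d\geq 1$ be real. Suppose that $G$ has no scattered set of size $k+1$. Let $(G,L_0)$ be a reduced instance with $m$ full vertices, each of which has at most $d$ full neighbors. In time $n^{\Oh(kd)}$ we can enumerate an equivalent family $\cF$ of at most $n^{\Oh(kd)}$ reduced subinstances, each with at most $m/2$ full vertices.
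\end{lemma}
\begin{proof}
We may assume that $m\geq 1$. Let $H=G[X(L_0)]$. This graph has $m$ vertices and maximum degree at most $d$, and it stays fixed throughout the proof. The notation $C$ and $\Phi$, as well as the notion of disturbing, refers to $H$. Define
\[
r=\frac{m}{192\,kd}.
\]

We build a search tree whose nodes are reduced subinstances, with $(G,L_0)$ at the root. Consider a node $(G,L)$ and write $X=X(L)$; note that $X\subseteq V(H)$. If $|X|\leq m/2$, we add the instance to $\cF$ and stop. Otherwise we apply one of two branchings, and discard the children that get rejected.

\medskip\noindent\textbf{Heavy branching.}
A triple $(a,c,u)\in X\times[3]\times V(G)$ is \emph{heavy} if, for every $c'\in L(u)$, coloring $a$ with $c$ and $u$ with $c'$ either leads to rejection or makes more than $r$ vertices of $X$ non-full. We allow $u=a$.

Given a heavy triple, we create a skewed node. In the failure child, we delete $c$ from $L(a)$. For each $c'\in L(u)$ there is a success child, in which we color $a$ with $c$ and $u$ with $c'$.

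\medskip\noindent\textbf{Growth branching.}
For $c\in[3]$, let
\[
W_c=\{v\in V(H)\mid c\notin L(v)\}.
\]
A vertex $y\in X$ is \emph{productive for $c$} if it disturbs more than $m/(24k)$ vertices with respect to $W_c$.

Given a vertex $y$ that is productive for all three colors, we create a plain node. Its children are obtained by coloring $y$ with 1, 2, and 3.

\medskip
Both branchings replace an instance by an equivalent family, and in polynomial time we can test whether they apply. The heart of the proof is that we never get stuck.

\begin{claim}\label{clm:applies}
If $|X|>m/2$, then at least one of the two branchings applies.
\end{claim}
\begin{claimproof}
Suppose that neither applies. Then each vertex of $X$ is non-productive for some color. After renaming the colors, there is a set $Y\subseteq X$ with $|Y|>m/6$ such that no vertex of $Y$ is productive for color 1. Put $W=W_1$. From now on, disturbing is meant with respect to $W$.

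As no triple $(a,c,u)$ is heavy, for each of them we can fix a color $c'\in L(u)$ such that coloring $a$ with $c$ and $u$ with $c'$ is not rejected and makes at most $r$ vertices of $X$ non-full. Let $Z(a,c,u)$ be the set of these vertices. For $a\in X$, choose a vertex $u_a\in C(W,a)$, or put $u_a=a$ if this set is empty. Define
\[
Z(a)=Z(a,1,a)\cup Z(a,2,a)\cup Z(a,3,a)\cup Z(a,1,u_a).
\]
Then $a\in Z(a)$ and $|Z(a)|\leq 4r$. We describe two situations in which a vertex belongs to $Z(a)$.

\begin{enumerate}[(i)]
\item\label{it:two} \emph{Let $a,y\in X$ be joined by a path with at most two inner vertices, none of which is full. Then $y\in Z(a)$.}

Each inner vertex has a full neighbor, so its list has size exactly 2. If there is no inner vertex, then any color of $a$ makes $y$ non-full. If there is one inner vertex $v$, color $a$ with an element of $L(v)$. Then the list of $v$ becomes a singleton, and $y$ loses a color. Finally, let the path be $a,v,w,y$. There is a color $c\in L(v)\cap L(w)$. Color $a$ with the other element of $L(v)$. Then $v$ is forced to $c$, the list of $w$ becomes a singleton, and again $y$ loses a color.

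\item\label{it:three} \emph{Let $x,a,b,y$ be a path with all vertices in $X$, such that neither of $x,y$ disturbs the other. Then $y\in Z(a)$.}

The path lies in $H$, so Lemma~\ref{lem:common} gives $C(W,a)=C(W,b)\neq\emptyset$. Call this set $C$. As $b$ is full, we have $b\notin W$, and so $b$ has a neighbor in $C$. Consider the reduced instance that defines $Z(a,1,u_a)$. The set $C$ is connected, all its lists are contained in $\{2,3\}$, and the list of $u_a\in C$ is a singleton. By (R2), all lists in $C$ are singletons. Hence $b$ has a neighbor with list $\{2\}$ or $\{3\}$, and it also has the neighbor $a$ with list $\{1\}$. So the list of $b$ is a singleton, and $y$ is not full.
\end{enumerate}

Now let $(x,y)\in Y^2$ be a pair at distance at most 3 in $G$. We show that one of the following holds:
\begin{enumerate}[(a)]
\item\label{it:disturb} one of $x,y$ disturbs the other;
\item\label{it:reach} $y\in Z(a)$ for some $a\in N_G[x]\cap X$, or $x\in Z(b)$ for some $b\in N_G[y]\cap X$.
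\end{enumerate}
If $x=y$, then~\ref{it:reach} holds. Otherwise take a shortest path from $x$ to $y$. If none of its inner vertices is full, then $y\in Z(x)$ by~\ref{it:two}. If exactly one is full, then it is adjacent to an end of the path. Applying~\ref{it:two} to this vertex and the other end gives~\ref{it:reach}. If two inner vertices are full, then either~\ref{it:disturb} holds, or~\ref{it:three} gives~\ref{it:reach}.

It remains to count. Each vertex of $Y$ disturbs at most $m/(24k)$ vertices, so at most $|Y|m/(12k)$ ordered pairs satisfy~\ref{it:disturb}. The number of ordered pairs satisfying~\ref{it:reach} is at most
\[
2|Y|\cdot(d+1)\cdot 4r\leq 16|Y|dr=\frac{|Y|m}{12k}.
\]
Thus at most $|Y|m/(6k)<|Y|^2/k$ ordered pairs in $Y^2$ are at distance at most 3. Apply Theorem~\ref{thm:turan} to the graph on $Y$ in which distinct vertices are adjacent if their distance in $G$ is at most 3. We obtain an independent set of size $k+1$ in this graph. It is a scattered set in $G$, a contradiction.
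\end{claimproof}

By Claim~\ref{clm:applies}, the procedure outputs an equivalent family of instances with at most $m/2$ full vertices. Let us bound the size of the search tree.

\begin{claim}\label{clm:depth}
Each root-to-leaf path has length at most $m$. It contains at most $192kd$ success children and at most $144kd(1+\log m)$ plain nodes.
\end{claim}
\begin{claimproof}
In every child, the vertex $a$ or $y$ used for branching stops being full. This bounds the length. In a success child, more than $r$ vertices stop being full, so this happens at most $m/r=192kd$ times.

To count plain nodes, consider the potential
\[
\Psi=\Phi(W_1)+\Phi(W_2)+\Phi(W_3).
\]
Lists only shrink along the path, so the sets $W_c$ only grow and $\Psi$ never decreases. Suppose that the path leaves a plain node by coloring $y$ with $c$. By (R2), the new set $W_c$ contains the old one and also $N_H(y)$. Since $y$ was productive for $c$, inequality~\eqref{eq:gain} shows that $\Psi$ increases by more than $m/(24k)$. By~\eqref{eq:range}, we always have $0\leq\Psi\leq 6dm(1+\log m)$, and the bound follows.
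\end{claimproof}

By Lemma~\ref{lem:tree} and Claim~\ref{clm:depth}, the number of leaves is at most
\[
(m+1)^{192kd}\cdot 3^{192kd+144kd(1+\log m)}=n^{\Oh(kd)}.
\]
The tree has depth at most $n$, and each node takes polynomial time. Hence the same bound holds for the running time.
\end{proof}

It remains to balance the costs of Lemmas~\ref{lem:degree} and~\ref{lem:stars}.

\begin{algagain}
\lcol in an $n$-vertex graph $G$ can be solved in time $2^{\Oh(\sqrt{kn\log n})}$ and polynomial space, where $k$ is the largest size of a scattered set in $G$.
\end{algagain}
\begin{proof}
Suppose first that we are given an integer $k\geq 1$ such that $G$ has no scattered set of size $k+1$. We reduce the input and then proceed in rounds. A round receives a reduced instance with $m$ full vertices.

If $m\leq k\log n$, we try all $3^m$ colorings of the full vertices and solve the resulting instances by Theorem~\ref{thm:edwards}. In this case $m\leq\sqrt{km\log n}$.

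Otherwise, set
\[
d=\sqrt{\frac{m}{k\log n}}>1,\qquad\text{so that}\qquad \frac md=kd\log n=\sqrt{km\log n}.
\]
We apply Lemma~\ref{lem:degree}, and then apply Lemma~\ref{lem:stars} to each instance it returns. This gives an equivalent family of at most
\[
3^{m/d}\cdot n^{\Oh(kd)}=2^{\Oh(\sqrt{km\log n})}
\]
reduced subinstances, each with at most $m/2$ full vertices. Every one of them is passed to the next round. We accept if and only if some call to Theorem~\ref{thm:edwards} accepts.

An instance entering round $i\geq 0$ has at most $n/2^i$ full vertices. Therefore the logarithm of the number of leaves of the whole search tree is at most
\[
\sum_{i\geq 0}\Oh\Bigl(\sqrt{k\,(n/2^i)\log n}\Bigr)=\Oh\bigl(\sqrt{kn\log n}\bigr).
\]
The tree has depth $\Oh(n)$ and each node takes polynomial time, which gives the claimed running time. A depth-first traversal needs only polynomial space.

Finally, suppose that $k$ is not given. The assumption on scattered sets was used only in Claim~\ref{clm:applies}, to show that some branching applies. Neither the validity of the branchings nor the bound on the size of the tree depends on it. So we run the algorithm with $k=1,2,4,\ldots$, and abort a run if it reaches a node where it has to branch but cannot. A run that is not aborted gives the correct answer. This happens at the latest with the first value of $k$ that is at least the largest size of a scattered set, and that value is less than twice this size.
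\end{proof}

Taking $k=1$ proves Theorem~\ref{thm:diameter}.

\subsection{Hardness}

Each block of the graph below is a variant of the diameter-3 graph of Mertzios and Spirakis~\cite{MS}, in which rows are dense bipartite graphs and columns are stars.

\begin{hardagain}
Given a \sat formula with $N$ clauses and an integer $k\in[N]$, in polynomial time we can construct a graph with $\Oh(N^2/k)$ vertices and no scattered set of size $k+1$ that is $3$-colorable if and only if the formula is satisfiable.
\end{hardagain}
\begin{proof}
By repeating literals, we may assume that each clause has exactly three of them. We first rewrite the formula using constraints of two types: \emph{not both} of two literals are true, and \emph{exactly one} of three literals is true.

Replace the occurrences of each variable by distinct copies $y_1,\ldots,y_t$. If $t\geq 2$, add the constraints ``not both $y_i$ and $\neg y_{i+1}$'', with indices taken cyclically. They force the copies to be equal. For a clause $\ell_1\vee\ell_2\vee\ell_3$, introduce new variables $z_1,z_2,z_3$. Add the constraint that exactly one of them is true, and the constraints ``not both $z_i$ and $\neg\ell_i$'' for $i\in[3]$. The resulting system is satisfiable if and only if the formula is. It has $6N$ variables, each of which appears in one, two, or three constraints, and no constraint uses a variable twice.

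Partition the variables into $k$ nonempty blocks of size at most $\lceil 6N/k\rceil$. A \emph{column} of a block is a pair consisting of a variable of this block and a constraint in which it appears. The graph $G$ has a special vertex $o$, and for each block it has:
\begin{itemize}
\item a vertex $h_j$ adjacent to $o$, for every column $j$ of the block;
\item two vertices $(v,j)$ and $(\neg v,j)$ adjacent to $h_j$, for every variable $v$ and every column $j$ of the block;
\item an edge between $(v,j)$ and $(\neg v,j')$, for every variable $v$ and all columns $j,j'$ of the block, including $j=j'$.
\end{itemize}
Finally, consider a constraint. For each of its literals $\ell$, \emph{mark} the vertex $(\ell,j)$, where $j$ is the column formed by the variable of $\ell$ and this constraint. Make the two or three vertices marked for the constraint pairwise adjacent. Note that every column contains exactly one marked vertex.

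Each block has $\Oh(N/k)$ variables and columns, so $G$ has $\Oh(N^2/k)$ vertices. The vertex $o$ is within distance 2 of every vertex. Any two vertices of one block are within distance 3, as witnessed by the walks
\[
h_j,\ o,\ h_{j'},\ (\ell',j')\qquad\text{and}\qquad (\ell,j),\ (\neg\ell,j'),\ h_{j'},\ (\ell',j').
\]
Thus a scattered set has at most $k$ vertices.

Suppose that $G$ has a proper 3-coloring, say with $o$ colored 1. No vertex $h_j$ has color 1. Since $h_j$, $(v,j)$, and $(\neg v,j)$ form a triangle, exactly one of the last two vertices has color 1. Which one does not depend on $j$, because $(v,j)$ is adjacent to every $(\neg v,j')$. Declare a literal true if its vertices have color 1. An edge has at most one vertex of color 1 and a triangle has exactly one, so all constraints are satisfied.

Conversely, consider a satisfying assignment. Give color 1 to $o$ and to all vertices of true literals. Each constraint has at most one true and at most two false literals. Give its false marked vertices distinct colors from $\{2,3\}$. As each column $j$ has only one marked vertex, we can now give all its false vertices a common color from $\{2,3\}$, and give the other color of $\{2,3\}$ to $h_j$. Every edge between $(v,j)$ and $(\neg v,j')$ has exactly one end of color 1. Hence the coloring is proper.
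\end{proof}

\subparagraph{AI disclosure.} The results and the text of this paper were produced by an AI system.

\end{document}
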